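\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\fdeg}{\mathrm{fdeg}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\cu}{\mathrm{cusp,unip}}
\newcommand{\J}{\mathsf J}
\newcommand{\I}{\mathsf I}

\begin{document}

\title[Supercuspidal unipotent representations]{Supercuspidal unipotent representations:\\
a short proof of the correspondence}
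\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mb G$ be a connected reductive group over a non-archimedean local field, split over an
unramified extension. Feng, Opdam and Solleveld matched its supercuspidal unipotent
representations with cuspidal unramified enhanced L-parameters. We give a short proof of their
theorem, including the uniqueness statement and the exact formula for formal degrees.

Both sides of the correspondence are built, by one and the same recipe, from a finite set that
depends only on the adjoint group. Equivariance under automorphisms comes mostly from the fact that
Frobenius acts trivially on these two sets. For classical groups, the comparison of formal degrees
with adjoint $\gamma$-factors comes down to the product formula for cosines.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a non-archimedean local field with residue field $\Fq$ and Weil group $\mb W_K$. We
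study connected reductive $K$-groups $\mb G$ that become split over an unramified extension.
Write $\Irr(\mb G(K))_\cu$ for the set of classes of irreducible supercuspidal unipotent
representations, and $\Phi_{\mr{nr}}(\mb G(K))_{\mr{cusp}}$ for the set of classes of cuspidal
enhanced L-parameters that are trivial on inertia. Let $Z(\mb G)_s$ be the largest split central
torus, put $\bar{\mb G}=\mb G/Z(\mb G)_s$, and let $\mb H$ be the derived group of $\bar{\mb G}$.
Haar measures and $\gamma$-factors are normalized as in \cite{HII}, with an additive character
$\psi$ of order zero.

Our aim is a new proof of the main theorem of Feng, Opdam and Solleveld \cite[Theorem 2]{FOS}.

\begin{thmintro}\label{thm:main}
There are bijections
\[
\Irr(\mb G(K))_\cu\longrightarrow\Phi_{\mr{nr}}(\mb G(K))_{\mr{cusp}},\qquad
\pi\mapsto(\lambda_\pi,\rho_\pi),
\]
one for each $\mb G$, which satisfy the following.
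\begin{enumerate}
\item For semisimple $\mb G$ we have an identity of rational functions of $q$
\[
\fdeg(\pi)=\frac{\dim\rho_\pi}{|Z_{G^\vee}(\lambda_\pi)|}\;\gamma(0,\Ad\circ\lambda_\pi,\psi).
\]
For a given $\mb G$, the constant depends only on the representation $\rho_\pi$.
\item The bijections commute with twisting by weakly unramified characters.
\item They commute with the $\mb W_K$-automorphisms of the based root datum.
\item Let $\mb G=\mb G_1\mb G_2$ be an almost direct product and let $\pi_1\otimes\pi_2$ be an
irreducible constituent of the pullback of $\pi$ to $\mb G_1(K)\times\mb G_2(K)$. Then
$\lambda_\pi$ maps to $\lambda_{\pi_1}\times\lambda_{\pi_2}$, and $\rho_\pi$ occurs in the
restriction of $\rho_{\pi_1}\otimes\rho_{\pi_2}$.
\item Suppose that $\pi$ is trivial on $Z(\mb G)_s(K)$. Then it restricts to an irreducible
representation $\pi_{\mb H}$ of $\mb H(K)$, the parameter $\lambda_\pi$ takes values in
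${}^L\bar{\mb G}$, and its image in ${}^L\mb H$ is $\lambda_{\pi_{\mb H}}$.
\item In the setting of (5), restriction is a bijection between the supercuspidal unipotent members
of the L-packet of $\lambda_\pi$ and those of the L-packet of $\lambda_{\pi_{\mb H}}$.
\end{enumerate}
Any other system of bijections that satisfies (2), (4), (5), and (1) up to rational constants,
gives the same $\lambda_\pi$ up to a twist by a weakly unramified character of $\bar{\mb G}(K)$.
\end{thmintro}

For simple adjoint groups the parametrization is due to Morris \cite{Mor} and Lusztig
\cite{Lu3,Lu4}. The proof in \cite{FOS} starts from their work and from two substantial results
that rely on spectral transfer morphisms: the uniqueness theorem of Feng and Opdam \cite{FeOp}, and
Opdam's formula for formal degrees \cite{Opd}. It examines automorphisms one parahoric subgroup at a
time, and then climbs through semisimple groups and groups with anisotropic centre. Solleveld
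\cite{Sol} and Fujii \cite{Fuj} later proved stronger forms of functoriality, taking the bijection
of \cite{FOS} as given.

Our proof uses none of the results of \cite{FOS,FeOp,Opd,Sol,Fuj}. It rests on three observations.
\begin{itemize}
\item Both sides of Theorem \ref{thm:main} are obtained by the same quotient construction from
finite sets $\mc X$ and $\mc Y$ attached to $\mb G_\ad$. Hence one equivariant bijection
$\mc X\to\mc Y$ settles all reductive groups with that adjoint group.
\item All automorphisms of the affine Dynkin diagram that commute with Frobenius act on $\mc X$ and
$\mc Y$, and Frobenius itself acts trivially. So equivariance is automatic for outer forms. Only
inner forms of type $D$ and the split group $E_6$ need a check.
\item For classical groups, formal degrees and $\gamma$-factors have logarithms which are Laurent
polynomials. They agree because $p_mp_n=p_{m+n}+p_{m-n}$ for $p_m=v^m+v^{-m}$, and uniqueness is
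read off from their degrees.
\end{itemize}

Several ingredients have antecedents. Clifford theory on both sides, and the symmetry argument for
type $D$ in Section \ref{sec:adjoint}, appear in \cite{FOS}. The sets $\mc X$ and $\mc Y$ are close
to \cite[\S3.1]{Fuj}, where a representation is located between one of the adjoint group and one of
the simply connected group. The action of $\mb G_\ad(K)$ on enhancements comes from
\cite[\S2]{Sol}, and a similar twist describes changes of rigidification \cite{Kal}. The wreath
product argument in Lemma \ref{lem:ext} is standard, compare \cite{Klu}. The matching of types with
parameters in Sections \ref{sec:classical} and \ref{sec:exceptional} is that of Morris and Lusztig,
and \cite{FeOp} lists the Jordan blocks for classical groups.

Besides standard structure theory, we quote the following:
\begin{itemize}
\item the construction of depth zero supercuspidal representations;
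\item Lusztig's classifications of cuspidal unipotent characters and of cuspidal pairs;
\item Malle's theorem on extensions of unipotent characters;
\item Reeder's finite list of formal degrees for the five split exceptional groups.
\end{itemize}
In \cite{FeOp} it is shown that the formal degree singles out $\lambda_\pi$ even among all discrete
unramified parameters. We do not reprove that. Theorem \ref{thm:main} needs uniqueness only among
parameters with a cuspidal enhancement.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:statement} we define $\mc X$ and
$\mc Y$ and state the result for adjoint groups, which is proved in Sections
\ref{sec:classical}--\ref{sec:adjoint}. Theorem \ref{thm:main} is deduced in Section
\ref{sec:reductive}, and Section \ref{sec:HII} extends part (1) to reductive groups.

\section{Preliminaries}\label{sec:prelim}

\textbf{Groups.}
From now on $\mb G$ is quasi-split and pinned, and Frobenius acts on its based root datum by
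$\theta$. Let $G^\vee$ be the dual group, $\iota:\mc G\to G^\vee$ the simply connected cover of its
derived group, and $Z$ the centre of $\mc G$. Put
\[
\Omega=\Irr(Z),\quad A=\Omega^\theta,\quad A^*=Z_\theta,\quad
A_{\mb G}=X^*(Z(G^\vee))^\theta,\quad A_{\mb G}^*=Z(G^\vee)_\theta .
\]
The map $\iota$ induces dual homomorphisms $f:A_{\mb G}\to A$ and $f^*:A^*\to A_{\mb G}^*$. The
symbol $\perp$ denotes annihilators for the duality between $A$ and $A^*$.

Let $\Gamma$ be the group of automorphisms of the Dynkin diagram that commute with $\theta$. It acts
on $\mb G_\ad$ and $\mc G$ by pinned automorphisms. The group $E=\Omega\rtimes\Gamma$ acts on the
affine Dynkin diagram $\I$.

Let $\breve K$ be the completed maximal unramified extension of $K$ and let
$\mathbb I\subset\mb G_\ad(\breve K)$ be the standard Iwahori subgroup, so that
$N(\mathbb I)/\mathbb I=\Omega$. Twisting Frobenius by a lift of $\omega\in\Omega$ defines an inner
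form $\mb G^\omega$, whose Frobenius acts on $\I$ as $\omega\theta$. Every group in Theorem
\ref{thm:main} arises in this way. As in \cite{FOS}, the element $\omega$ is part of the data. We
write $G^\omega=\mb G^\omega(K)$. The Kottwitz homomorphism maps $G^\omega$ onto $A_{\mb G}$, and
$A^*_{\mb G}$ is the group of weakly unramified characters.

Conjugation by $a\tau\in E$ sends $\omega\theta$ to $\omega'\theta$, where
$\omega'=a\,\tau(\omega)\,\theta(a)^{-1}$. We write $E_\omega$ for the centralizer of
$\omega\theta$. By Lang's theorem for $\mathbb I$, the element $a$ has a lift $\dot a$ such that
\begin{equation}\label{eq:transport}
\Ad(\dot a)\circ\tau:\ \mb G_\ad^\omega\longrightarrow\mb G_\ad^{\omega'}
\end{equation}
is defined over $K$. This isomorphism is unique up to the Iwahori subgroup of $G_\ad^{\omega'}$. If
$a=1$ and $\tau$ comes from an automorphism of the root datum of $\mb G$, it lifts to
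$\mb G^\omega\to\mb G^{\tau(\omega)}$. Part (3) of Theorem \ref{thm:main} refers to transport of
structure along this lift and along the action of $\tau$ on $G^\vee$.

\medskip
\textbf{Representations.}
The standard maximal parahoric subgroups $P_\J\subset G_\ad^\omega$ correspond to the maximal
$\omega\theta$-stable sets $\J\subset\I$ that contain no component of $\I$. Let $\bar P_\J$ be the
reductive quotient of $P_\J$ and $N_\J$ its normalizer. Then $N_\J/P_\J$ is the stabilizer $B$ of
$\J$ in $A$. In $G^\omega$ we have the corresponding parahoric subgroup $P_\J^{\mb G}$ and the
preimage $N_\J^{\mb G}$ of $N_\J$, with quotient $f^{-1}(B)$. A \emph{type} is a pair $(\J,\sigma)$
with $\sigma$ an irreducible cuspidal unipotent representation of $\bar P_\J(\Fq)$. We quote three
facts.
\begin{itemize}
\item[(R1)] Pullback identifies the cuspidal unipotent representations of a connected reductive
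$\Fq$-group with those of its adjoint group. A simple group of classical type has at most one
\cite[\S3]{Lu1}. (We count ${}^3\!D_4$ as exceptional.)
\item[(R2)] $\Irr(G^\omega)_\cu$ consists of the compactly induced representations
$\ind_{N_\J^{\mb G}}^{G^\omega}\varrho$, where $\varrho$ is irreducible and contains $\sigma$ for
some type $(\J,\sigma)$. The pair $(\J,\varrho)$ is unique up to $A_{\mb G}$, which acts through the
normalizer of the Iwahori subgroup \cite[\S6]{MoPr}, \cite{Mor}.
\item[(R3)] Let $L$ be an adjoint $\Fq$-simple group. Every irreducible cuspidal unipotent
representation of $L(\Fq)$ is invariant under $\Aut_{\Fq}(L)$ and extends to that group
\cite[Theorems 2.4 and 2.5]{Mal}. (For the small groups $PGU_3(2)$, $B_2(2)$ and $G_2(2)$ this is
obvious.)
\end{itemize}
The volume of $P_\J$ is $|\bar P_\J(\Fq)|\,q^{-(\dim\bar P_\J+\dim\mb G_\ad)/2}$, see
\cite[\S5.1]{DeRe} and \cite{HII}. So if $\mb G$ is semisimple and $\varrho$ extends $\sigma$, then
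\begin{equation}\label{eq:fdeg}
\fdeg(\ind\varrho)=\frac{q^{\dim\mb G/2}}{|f^{-1}(B)|\,R(\sigma)},\qquad\text{where}\quad
R(\sigma)=\frac{|\bar P_\J(\Fq)|}{q^{\dim\bar P_\J/2}\dim\sigma}.
\end{equation}

\medskip
\textbf{Parameters.}
An unramified parameter for $\mb G_\ad$ is a pair $\lambda=(s,\phi)$. Here $s\in\mc G\theta$ is
semisimple, and $\phi$ maps $SL_2(\mathbb C)$ to the centralizer $\mc G_s$, which is connected
\cite[Theorem 8.2]{Ste}. We only consider discrete $\lambda$, so the centralizer $S_\lambda$ of
$\phi$ in $\mc G_s$ is finite. Put
\[
c(g)=g\,s^{-1}g^{-1}s,\qquad \mc A_\lambda^+=\{g\in Z_{\mc G}(\phi):c(g)\in Z\}.
\]
Then $c:\mc A_\lambda^+\to Z$ is a homomorphism. Let $\bar c:\mc A_\lambda^+\to A^*$ be the induced
map. For $g\in\mc A_\lambda^+$ we have
\begin{equation}\label{eq:conj}
gsg^{-1}=s\,c(g)^{-1}.
\end{equation}

Every unramified parameter for $\mb G$ has the form $z\iota\lambda=(z\iota(s),\iota\phi)$ with
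$z\in Z(G^\vee)$. Its component group consists of the elements of $\mc G$ that fix it up to a
coboundary with values in $Z(G^\vee)$. By \eqref{eq:conj} this group is
\[
\mc A_\lambda^{\mb G}=\ker(f^*\circ\bar c).
\]
For $\mb G_\ad$ it is $\mc A_\lambda=\ker\bar c=Z\,S_\lambda$, and $Z\cap S_\lambda=Z^\theta$.

An enhancement for $G^\omega$ is an irreducible representation of $\mc A_\lambda^{\mb G}$ on which
$Z$ acts by $\omega$. It is cuspidal if the constituents of its restriction to $S_\lambda$, together
with the unipotent class of $\phi$, are cuspidal pairs for $\mc G_s$ \cite[Definition 6.9]{AMS}.
Thus a \emph{cuspidal parameter} $(\lambda,\rho)$ for $G_\ad^\omega$ consists of an element $s$ with
$\mc G_s$ semisimple, and a cuspidal pair for $\mc G_s$ on which $Z^\theta$ acts by $\omega$.
Lusztig's classification \cite[\S\S10--15]{Lu2} shows:
\begin{itemize}
\item[(P)] A cuspidal pair for a connected semisimple complex group is determined, up to conjugacy,
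by its central character.
\end{itemize}
Let $C\subset A^*$ be the stabilizer of the class of $(\lambda,\rho)$ and let
$\mc A^+_{\lambda,\rho}\subset\mc A_\lambda^+$ be the stabilizer of $\rho$. By \eqref{eq:conj},
$\bar c$ induces an isomorphism $\mc A^+_{\lambda,\rho}/\mc A_\lambda\cong C$.

Finally, let $[n]$ be the irreducible representation of $SL_2(\mathbb C)$ of dimension $n$.
Decompose $\mf g=\mr{Lie}\,\mc G$ into summands $\zeta\otimes[n]$, on which $s$ acts by the root of
unity $\zeta$. Such a summand has L-function $(1-\zeta q^{-(n-1)/2-x})^{-1}$, and its
$\epsilon$-factor at $x=0$ is $(-\zeta q^{1/2})^{n-1}$ \cite{GrRe}. For semisimple $\mb G$ this
gives
\begin{equation}\label{eq:gamma}
\gamma(0,\Ad\circ z\iota\lambda,\psi)=\frac{q^{\dim\mb G/2}}{R(\lambda)},\qquad
R(\lambda)=\prod_{\zeta\otimes[n]}
\frac{|q^{(n+1)/4}-\zeta q^{-(n+1)/4}|}{|q^{(n-1)/4}-\zeta q^{-(n-1)/4}|}.
\end{equation}
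No sign appears, because the multiplicity space of $[n]$ is self-dual, and symplectic for even $n$.
We regard $R(\sigma)$ and $R(\lambda)$ as rational functions of $q^{1/2}$.

\section{Statement of the theorem for adjoint groups}\label{sec:statement}

Let $\mc X_\omega$ be the set of pairs $(\J,\tilde\sigma)$, where $(\J,\sigma)$ is a type for
$G_\ad^\omega$ and $\tilde\sigma$ extends $\sigma$ to $N_\J$. Let $\mc Y_\omega$ be the set of
$\mc G$-classes of pairs $(\lambda,\tilde\rho)$, where $(\lambda,\rho)$ is a cuspidal parameter for
$G_\ad^\omega$ and $\tilde\rho$ extends $\rho$ to $\mc A^+_{\lambda,\rho}$. Representations are
taken up to isomorphism. Put $\mc X=\bigsqcup_\omega\mc X_\omega$ and
$\mc Y=\bigsqcup_\omega\mc Y_\omega$.

The group $A^*\rtimes E$ acts on both sets. On $\mc X$, the group $A^*$ acts by tensoring and $E$
acts through \eqref{eq:transport}. On $\mc Y$, the group $A^*$ multiplies $s$, the group $\Gamma$
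acts by transport of structure, and $a\in\Omega$ acts by
\[
a\cdot(\lambda,\tilde\rho)=(\lambda,\tilde\rho\otimes(a\circ c)).
\]
The character $a\circ c$ is trivial on $S_\lambda$ and equals $a\,\theta(a)^{-1}$ on $Z$. So $E$
permutes the sets $\mc Y_\omega$ in the same way as the sets $\mc X_\omega$.

\begin{thm}\label{thm:adjoint}
\begin{itemize}
\item[(a)] The extensions $\tilde\sigma$ and $\tilde\rho$ exist for every type and every cuspidal
parameter.
\item[(b)] There are $A^*\rtimes E$-equivariant bijections $\mc X\to\mc Y$, which preserve $\omega$
and are compatible with direct products. Corresponding elements satisfy
\begin{equation}\label{eq:F}
C=B^\perp\qquad\text{and}\qquad |B|\,R(\sigma)=\frac{|S_\lambda|}{\dim\rho}\,R(\lambda).
\end{equation}
\item[(c)] Let $\mb G_\ad$ be $K$-simple. If $(\lambda,\rho)$ and $(\lambda',\rho')$ are cuspidal
parameters for $G_\ad^\omega$ and $R(\lambda')/R(\lambda)$ is constant, then $\lambda'$ is conjugate
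to an $A^*$-twist of $\lambda$.
\end{itemize}
\end{thm}

We prepare the proof with three lemmas.

\begin{lemma}\label{lem:ext}
Let $\mb G_\ad$ be $K$-simple and let $(\J,\sigma)$ be a type for $G_\ad^\omega$. There is an
extension $\tilde\sigma$ such that $(\J,\tilde\sigma)$ is fixed by the whole stabilizer of $\J$ in
$E_\omega$.
\end{lemma}
\begin{proof}
Write the adjoint group of $\bar P_\J$ as $L=\prod L_i^{n_i}$, with pairwise non-isomorphic
$\Fq$-simple groups $L_i$. At most one simple factor of $L$ is exceptional. So by (R1) we have
$\sigma=\bigotimes\sigma_i^{\otimes n_i}$. By (R3) each $\sigma_i$ extends to $\Aut_{\Fq}(L_i)$, and
therefore $\sigma$ extends to
\[
\Aut_{\Fq}(L)=\prod\Aut_{\Fq}(L_i)\wr S_{n_i}.
\]
Let $\tilde\sigma$ be the pullback of this extension along $N_\J\to\Aut_{\Fq}(L)$. An automorphism
\eqref{eq:transport} that stabilizes $\J$ induces an element of $\Aut_{\Fq}(L)$, and it changes this
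homomorphism by conjugation with that element. Hence it fixes $\tilde\sigma$.
\end{proof}

\begin{lemma}\label{lem:frob}
Let $\mb G_\ad$ be $K$-simple. Then $\omega\theta$ acts trivially on $\mc X_\omega$ and on
$\mc Y_\omega$.
\end{lemma}
\begin{proof}
It stabilizes every $\J$, so by Lemma \ref{lem:ext} it fixes one extension of each $\sigma$. It
commutes with $A^*$, so it fixes all extensions.

On $\mc Y$, the element $\theta$ acts as conjugation by $s$, which fixes $\lambda$. Since
$s^{-1}gs=c(g)^{-1}g$, this replaces $\tilde\rho$ by $\tilde\rho\otimes(\omega\circ c)^{-1}$.
Applying $\omega$ restores $\tilde\rho$.
\end{proof}

It is important to use $\omega\theta$ here rather than $\theta$. For example, in type
${}^2\!A_{17}$ with $\omega$ of order two, $\theta$ fixes $\omega$ but exchanges the two sets $\J$
that give $U_3\times U_{15}$.

\begin{lemma}\label{lem:stab}
Let $\mc G$ be simple and $\theta=1$. Let $A_s^*\subset A^*=Z$ be the stabilizer of the conjugacy
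class of $s$. An element of $A_s^*$ fixes the class of $(\lambda,\rho)$ if and only if it lies in
$\ker\omega$. Thus $C=A_s^*\cap\ker\omega$.
\end{lemma}
\begin{proof}
Since $\mc G_s$ is semisimple, $s$ corresponds to a node of the affine diagram of $\mc G$, and the
centre of $\mc G_s$ is generated by $Z$ and $s$ \cite[\S2]{Re3}. If $gsg^{-1}=zs$, then $g$
normalizes $\mc G_s$. It does not change the central character of a cuspidal pair on $Z$, and it
multiplies the value at $s$ by $\omega(z)^{-1}$. Now apply (P).
\end{proof}

All the information we need from the classification is in the next statement, which is proved in
Sections \ref{sec:classical} and \ref{sec:exceptional}.

\begin{prop}\label{prop:match}
Let $\mb G_\ad$ be absolutely simple. The $A$-orbits of types for $G^\omega_\ad$ can be matched
bijectively with the $A^*$-orbits of classes of cuspidal parameters, so that \eqref{eq:F} holds.
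Moreover Theorem \ref{thm:adjoint}(c) holds.
\end{prop}

\section{Classical groups}\label{sec:classical}

We first take $\mc G=SL_n$ and $\theta=1$. Both sets of orbits are empty unless $\omega$ has order
$n$, and then each has one element. The type is $(\emptyset,1)$, with $B=A$, and $\bar P_\J$ is a
torus with $(q^n-1)/(q-1)$ points. The parameter has $s$ central, $\phi$ principal, $S_\lambda=Z$
and $C=1$. As $\mf g=[3]+[5]+\dots+[2n-1]$, the product \eqref{eq:gamma} telescopes to $R(\sigma)$.
This proves Proposition \ref{prop:match} in this case.

In the remaining classical types, $\mc G$ is $SL(V)$ with $\theta\ne1$, or $Sp(V)$, or $\Spin(V)$.
Let $\epsilon$ generate the kernel of $\Spin(V)\to SO(V)$. We call the case \emph{spinorial} if
$\mc G$ is a spin group and $\omega(\epsilon)=-1$, and \emph{ordinary} otherwise. The outcome is
collected in Table \ref{tab:classical}, whose entries we now explain.

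\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l|l}
type & $\bar P_\J$ & $m\geq n$ & $B=C^\perp$ & $\kappa$\\ \hline
${}^2\!A_l$ & $(U_i\times U_j)/U_1$ & $m+n$ odd & $A$ if $n=0$, else $1$ & $2$ if $n=0$, else $1$\\
$B_l$ & $SO^\pm_{2i}\times SO_{2j+1}$ & both odd & $1$ if $m=n$, else $A$ & $2^{(m-1)/2}$\\
$C_l$ & $Sp_{2i}\times Sp_{2j}$ & even, $4\nmid m-n$ & $A$ if $n=0$, else $1$ &
$2^{m/2}$ if $n=0$, else $2^{m/2-1}$\\
$D_l,{}^2\!D_l$ & $SO^\pm_{2i}\times SO^\pm_{2j}$ & even, $4\mid m-n$ &
$A$ if $n=0$, $1$ if $m=n$, & $2^{m/2}$ if $n=0$, else $2^{m/2-1}$\\
 & & & else $\epsilon^\perp$ & \\ \hline
$C_l$ & $U_i\times Sp_{2j}(q^2)$ & $\dim V$ odd & $A$ & $2^{(e+2)/4}$\\
$D_l$ & $U_i\times SO^\pm_{2j}(q^2)$ & $\dim V',\dim V''$ even &
$\langle\omega\rangle$ if $m=n$, else $A$ & $2^{1+e/4}$\\
${}^2\!D_l$ & $U_i\times SO^\pm_{2j}(q^2)$ & $\dim V',\dim V''$ odd & $1$ if $m=n$, else $A$ &
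$2^{e/4}$
\end{tabular}
\medskip
\caption{Four ordinary cases and three spinorial cases.}\label{tab:classical}
\end{table}

\textbf{The types.}
By the affine Dynkin diagrams \cite[\S4]{Tit}, the $A$-orbits of sets $\J$ correspond to the groups
of rank $l$ in the second column. These groups are given up to isogeny, two factors of the same kind
are unordered, and $SO_2^+$ and $SO_0^-$ are excluded. The form of the group imposes the following
conditions, in which $-1\in Z$ is an element that acts on $V$ as $-1$.
\begin{itemize}
\item Type ${}^2\!A_l$ with $l$ odd: $(-1)^i=\omega(-1)$.
\item Type $B_l$: the sign is $\omega(-1)$.
\item Ordinary type $D_l$: both signs are $\omega(-1)$. Ordinary type ${}^2\!D_l$: the signs are
opposite.
\item Spinorial types: the sign is $(-1)^l$ for $D_l$ and $-(-1)^l$ for ${}^2\!D_l$.
\end{itemize}
The factors that carry a cuspidal unipotent representation $\sigma_k$ are the following groups $L_k$,
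for $k\geq0$ \cite[\S13.7]{Car}:
\[
L_{2a+1}=U_{a(a+1)/2},\qquad L_{4a+2}=Sp_{2a(a+1)}\ \text{or}\ SO_{2a(a+1)+1},\qquad
L_{4a}=SO^{\pm}_{2a^2}\ \text{with sign}\ (-1)^a .
\]
With $\{i\}=q^{i/2}+q^{-i/2}$, the degree formulas given there become $R(\sigma_0)=1$ and
\begin{equation}\label{eq:degrees}
R(\sigma_{2a+1})=\prod_{i=1}^{a}\{2i-1\}^{a+1-i},\qquad
R(\sigma_{2h})=2^{\lfloor(h-1)/2\rfloor}\prod_{i=1}^{h-1}\{i\}^{h-i}\quad(h\geq1).
\end{equation}
So an orbit of types is given by two factors $L_d$ and $L_e$. In the ordinary cases we take
$d\geq e$. In the spinorial cases we take $d$ odd and $e$ even.

\medskip
\textbf{The parameters.}
For $m\geq0$ put $M_m=[m-1]+[m-3]+\cdots$, and for odd $m$ put $M'_m=[m-2]+[m-6]+\cdots$. Then
$M_m$ has $\lfloor m/2\rfloor$ summands and dimension $\lfloor m^2/4\rfloor$, while $M'_m$ has
$\lfloor(m+1)/4\rfloor$ summands and dimension $(m^2-1)/8$. The cuspidal pairs of classical groups
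are as follows \cite[\S\S10--14]{Lu2}.
\begin{itemize}
\item $Sp(W)$ has one, with $W=M_m$, for each odd $m$, and $SO(W)$ has one for each even $m$. The
component group consists of the sign changes of the summands that have determinant one, and $\rho$
is a character. For even $\dim W$, the element $-1$ acts by $(-1)^{\dim W/2}$ in the symplectic case
and by $(-1)^{m/4}$ in the orthogonal case.
\item For $W=M'_m$, the group $\Spin(W)$ has one for each central character that is nontrivial on
$\epsilon$. If $W$ has $b$ summands, the component group has order
$2^{1+\lfloor b/2\rfloor}\dim\rho$. (Read $\Spin(W)=\langle\epsilon\rangle$ if $\dim W\le1$.)
\end{itemize}

An element $s$ with semisimple centralizer gives a decomposition $V=V'\oplus V''$. For $Sp(V)$ and
$\Spin(V)$ the summands are the eigenspaces for $\pm1$, and $\mc G_s$ is the connected group that
preserves them. For $SL(V)$ the element $s$ defines a bilinear form, the summands are its symmetric
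and alternating parts, and $\mc G_s=SO\times Sp$. The two dimensions determine the $A^*$-orbit of
the class of $s$. A cuspidal parameter therefore has
\[
(V',V'')=(M_m,M_n)\ \text{in the ordinary cases},\qquad
(V',V'')=(M'_m,M'_n)\ \text{in the spinorial cases},
\]
with $m\geq n$ as in the third column.

The stabilizer $A_s^*$ of the class of $s$ is the component group of the centralizer of $s$ in
$\mc G/Z$. For $SL(V)$ it is $A^*$ if $n\neq0$, and trivial if $n=0$. For $Sp(V)$ and $\Spin(V)$ it
is generated by the classes of two possible elements:
\begin{itemize}
\item $\epsilon$, if $V'$ and $V''$ are orthogonal and nonzero (conjugate by an element with
determinant $-1$ on both);
\item an element that acts as $-1$, if $m=n$ (conjugate by an element that exchanges $V'$ and $V''$).
\end{itemize}
For a given $s$ there is at most one cuspidal pair for $G_\ad^\omega$, with one exception. In the
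spinorial cases with $\theta=1$ and $V''\ne0$ there are two, and $\epsilon$ exchanges them by Lemma
\ref{lem:stab}. Hence each pair $(m,n)$ gives exactly one $A^*$-orbit. We have $C=A^*_s$ if
$\theta\ne1$, and $C=A_s^*\cap\ker\omega$ if $\theta=1$.

\medskip
\textbf{The matching.}
We put
\[
(d,e)=(m+n,\,m-n)\ \text{in the ordinary cases},\qquad
(m,n)=(d+e,\,|d-e|)\ \text{in the spinorial cases}.
\]
Since $(x+y)^2+(x-y)^2=2(x^2+y^2)$, the ranks of the two sides agree. The conditions on the form of
the group agree as well:
\begin{itemize}
\item In type ${}^2\!A_l$ with $l$ odd, let $m'$ be the even one of $m,n$ and $n'$ the odd one. Then
$-1$ acts on $\rho$ by $(-1)^{m'/4+(n'^2-1)/8}=(-1)^{(d^2-1)/8}$.
\item In type $B_l$ it acts by $(-1)^l$. Since $j$ is even, this equals $(-1)^i$, which is the sign
of $SO^\pm_{2i}$.
\item In the fourth row, $\theta=1$ means $4\mid n$, that is, $8\mid d-e$. Then $-1$ acts by
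$(-1)^{d/4}$.
\item In the last two rows, $\theta=1$ means that $\dim M'_m$ is even. Modulo $2$ we have
$\dim M'_m\equiv(d^2-1)/8+e/4\equiv l+e/4$.
\end{itemize}
So the matching is a bijection. Note that $n=0$ means $L_d=L_e$, and $m=n$ means $e=0$. With this
dictionary the group $B$ is read off from $\I$, and the group $C$ from the previous paragraph. Both
give the fourth column.

\medskip
\textbf{Formal degrees.}
We identify a representation of $SL_2(\mathbb C)$ with its character, a Laurent polynomial in $v$.
Put
\[
p_j=v^j+v^{-j},\qquad \delta=p_2-2,\qquad (\Psi M)(v)=M(v^2),\qquad \Delta=\Psi-1 .
\]
Let $\bar m\in\{0,1\}$ be the parity of $m$. Then
\[
\delta[n]=p_{n+1}-p_{n-1},\qquad \delta M_m=p_m-p_{\bar m},\qquad p_1M'_m=M_m,\qquad
\Psi\delta=\delta p_1^2 .
\]
The functions $q^{j/4}-q^{-j/4}$ with $j\geq1$ are multiplicatively independent modulo constants. On
the group generated by them and $\mathbb Q_{>0}$, define a homomorphism $\ell$ with kernel
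$\mathbb Q_{>0}$ by
\[
\ell(q^{j/4}-q^{-j/4})=p_j .
\]
Then $\ell(q^{j/4}+q^{-j/4})=\Delta p_j$, also for $j=0$. By \eqref{eq:degrees}, $\ell R(\sigma_k)$
equals $\Delta M_k$ for even $k$ and $\Delta\Psi M_k$ for odd $k$. Replacing $q$ by $q^2$ applies
$\Psi$. Hence
\begin{equation}\label{eq:ell}
\ell R(\sigma)=\begin{cases}
\Delta\Psi(M_d+M_e)-\Delta\delta&\text{in type }{}^2\!A_l,\\
\Delta(M_d+M_e)&\text{in the other ordinary cases},\\
\Delta\Psi(M_d+M_e)&\text{in the spinorial cases}.
\end{cases}
\end{equation}
On the Galois side, let $\mf g_\zeta$ be the $\zeta$-eigenspace of $s$. Only $\pm1$ and
$\pm\sqrt{-1}$ occur, and \eqref{eq:gamma} gives
\begin{equation}\label{eq:ellgamma}
\ell R(\lambda)=\delta\mf g_1+\Delta\big(\delta\mf g_{-1}+\Psi(\delta\mf g_{\sqrt{-1}})\big).
\end{equation}

Substituting $p_m=\delta M_m+p_{\bar m}$ in $p_m^2=\Psi p_m+2$ gives
$\delta M_m^2+2p_{\bar m}M_m=p_1^2\,\Psi M_m$. Since $\Lambda^2M$ and $S^2M$ are $(M^2\mp\Psi M)/2$,
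it follows that
\begin{equation}\label{eq:squares}
\begin{gathered}
\delta\Lambda^2M_m=\Psi(p_0M_m)-p_{\bar m}M_m,\qquad \delta S^2M_m=\Psi(p_1M_m)-p_{\bar m}M_m,\\
\delta\Lambda^2M'_m=\Delta M'_m .
\end{gathered}
\end{equation}
The formula $p_mp_n=p_{m+n}+p_{m-n}$ gives, in the ordinary and the spinorial cases respectively,
\begin{align}
p_{\bar n}M_m+p_{\bar m}M_n+\delta M_mM_n&=\frac{p_mp_n-p_{\bar m}p_{\bar n}}{\delta}
=M_d+M_e-\bar m\bar n,\label{eq:cos1}\\
M'_m+M'_n+\delta M'_mM'_n&=\frac{p_mp_n-p_1^2}{\Psi\delta}=\Psi(M_d+M_e).\label{eq:cos2}
\end{align}

For $Sp(V)$ and $\Spin(V)$, the space $\mf g_1$ is $S^2V'+S^2V''$ or $\Lambda^2V'+\Lambda^2V''$, and
$\mf g_{-1}=V'V''$. By \eqref{eq:squares}, the expression \eqref{eq:ellgamma} is $\Delta$ applied to
the left side of \eqref{eq:cos1} or \eqref{eq:cos2}.

For $SL(V)$, let $M$ be the orthogonal summand and $N$ the symplectic one. Then
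\[
\mf g_1=\Lambda^2M+S^2N,\qquad \mf g_{-1}=S^2M+\Lambda^2N-1,\qquad \mf g_{\sqrt{-1}}=MN .
\]
By \eqref{eq:squares}, the expression \eqref{eq:ellgamma} equals
$\Delta\Psi(p_1M+p_0N+\delta MN)-\Delta\delta$, to which \eqref{eq:cos1} applies.

In every case we obtain \eqref{eq:ell}. So $R(\sigma)/R(\lambda)$ is constant.

\medskip
\textbf{The constants.}
Let $\kappa$ be the leading coefficient of $|B|R(\sigma)$. Its values in the table come from
\eqref{eq:degrees} and the fourth column. The leading coefficient of $R(\lambda)$ is $2^{-t}$, where
$t$ is the dimension of the $SL_2$-invariants in $\mf g$. So \eqref{eq:F} amounts to
\[
|S_\lambda|=2^t\kappa\dim\rho .
\]
Let $b'$ and $b''$ be the numbers of summands of $V'$ and $V''$.

In the ordinary cases $\dim\rho=1$. We have $|S_\lambda|=2^{b'+b''}$ if $n=0$ or $\mc G=Sp(V)$, and
$|S_\lambda|=2^{b'+b''-1}$ otherwise. Further $t=b'+b''-1$ for $SL(V)$, and $t=b''$ for the other
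groups. This gives the first four values of $\kappa$.

In the spinorial cases $|S_\lambda|/\dim\rho=2^{1+\lfloor b'/2\rfloor+\lfloor b''/2\rfloor}$. Here
$t=b''$ if $4\mid m-n$ and $t=0$ otherwise, so that always $b'+b''-2t=e/2$. In the last three rows
the number of odd integers among $b',b''$ is $1$, $0$ and $2$ respectively. This gives the last
three values of $\kappa$.

\medskip
\textbf{Uniqueness.}
The kernel of $\Delta$ consists of the constants, so $\ell R(\lambda)$ determines $M_d+M_e$ up to an
additive constant. For $k\geq3$ the polynomial $M_k$ has top term $v^{k-2}$, and $\max(d,e)\geq3$.
Hence $\ell R(\lambda)$ determines $\max(d,e)$. The group $G^\omega_\ad$ determines $d^2+e^2$. So we
recover $(d,e)$, then $(m,n)$, and then the $A^*$-orbit of $\lambda$. This proves Proposition
\ref{prop:match} for classical groups.

\section{Exceptional groups}\label{sec:exceptional}

The lists below come from applying \cite[\S13.9]{Car} and \cite[\S\S10--15]{Lu2} to the nodes of the
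affine diagrams on the two sides. They are also in \cite[\S7]{Lu3} and \cite[\S11]{Lu4}. We name
cuspidal unipotent characters as in \cite{Car}, except that $\xi_k$ stands for any primitive $k$-th
root of unity. Each entry represents one $A^*$-orbit of parameters $\lambda$. The number of its
cuspidal enhancements for $G^\omega_\ad$ equals the number of characters named in the entry.

\medskip
\textbf{Split groups.}
Up to $A$, the set $\J$ is the finite Dynkin diagram, so $B=1$. The pairs ($\sigma$, type of
$\mc G_s$) are:
\begin{itemize}
\item $G_2$:\ $(G_2[1],G_2)$, $(G_2[-1],A_1A_1)$, $(G_2[\xi_3],A_2)$.
\item $F_4$:\ $(F_4^{II}[1],F_4)$, $(F_4^{I}[1],B_4)$, $(F_4[-1],C_3A_1)$, $(F_4[\xi_3],A_2A_2)$,
$(F_4[\xi_4],A_3A_1)$.
\item $E_6$:\ $(E_6[\xi_3],A_2A_2A_2)$.
\item $E_7$:\ $(E_7[\pm\sqrt{-q}],A_3A_3A_1)$.
\item $E_8$:\ $(E_8^{II}[1],E_8)$, $(E_8^{I}[1],D_8)$, $(E_8[-1],E_7A_1)$, $(E_8[\xi_3],E_6A_2)$,
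$(E_8[\xi_4],D_5A_3)$, $(E_8[\xi_5],A_4A_4)$, $(E_8[\xi_6],A_5A_2A_1)$.
\end{itemize}
For $E_6$ and $E_7$ the element $s$ belongs to the branch node, which is fixed by $Z$. So $C=A^*$ by
Lemma \ref{lem:stab}. In the other cases $A^*=1$. For these seventeen entries, the identity between
$R(\sigma)$ and $R(\lambda)$ in \eqref{eq:F} is Reeder's computation \cite{Re1,Re2}, translated into
$\gamma$-factors in \cite[\S3.4]{HII}. By \cite[\S13.9]{Car}, different entries for the same group
have non-proportional degrees.

\medskip
\textbf{Non-split groups.}
For ${}^3\!D_4$ and ${}^2\!E_6$ we have $A=1$. For the inner forms of $E_6$ and $E_7$, the element
$\omega\in B$ generates $A$, and $C\subset\ker\omega=1$. So $B=A$ and $C=1$ throughout. In the inner
cases $\bar P_\J$ has a central torus with $\Phi_3$, respectively $\Phi_2$, points, where $\Phi_k$
is the $k$-th cyclotomic polynomial in $q$.

The eight entries are in Table \ref{tab:exceptional}. All $\rho$ are characters. The column $\mf g$
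lists, for each eigenvalue $\zeta$ of $s$ up to complex conjugation, the dimensions of the
$SL_2$-summands of $\mf g_\zeta$, with exponents for multiplicities. The last column is the common
value of $|B|R(\sigma)$, from \cite[\S13.9]{Car}, and of $|S_\lambda|R(\lambda)$, from
\eqref{eq:gamma}. We omit the power of $q^{1/2}$ that makes it invariant under $q\mapsto q^{-1}$.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|c|l|l}
group & $\sigma$ & $\mc G_s$ & $|S_\lambda|$ & $\mf g$ & value\\ \hline
${}^3\!D_4$ & ${}^3\!D_4[1]$ & $G_2$ & 6 & $1:5,3^3;\quad \xi_3:3^2,1$ &
$2\Phi_2^2\Phi_3^2\Phi_6^2$\\
 & ${}^3\!D_4[-1]$ & $A_1A_1$ & 2 & $1:3^2;\quad -1:5,3;\quad \xi_3:3;\quad \xi_6:3,1$ &
$2\Phi_2^2\Phi_6^2\Phi_{12}$\\
inner $E_6$ & ${}^3\!D_4[1]$ & $E_6$ & 6 & $1:11^2,9^2,7^2,5^3,3^3$ & $6\Phi_2^2\Phi_3^3\Phi_6^2$\\
 & ${}^3\!D_4[-1]$ & $A_5A_1$ & 6 & $1:11,9,7,5,3^2;\quad -1:11,9,7,5^2,3$ &
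$6\Phi_2^2\Phi_3\Phi_6^2\Phi_{12}$\\
${}^2\!E_6$ & ${}^2\!E_6[1]$ & $F_4$ & 24 & $1:7^2,5^4,3^6;\quad -1:5^3,3^3,1^2$ &
$6\Phi_2^6\Phi_3^2\Phi_4^2\Phi_6^3$\\
 & ${}^2\!E_6[\xi_3]$ & $A_2A_2$ & 3 & $1:5^2,3^2;\ \ -1:5,3;\ \ \xi_3:7,5,3^2;\ \ \xi_6:5,3,1$ &
$3\Phi_3^2\Phi_6^3\Phi_{12}\Phi_{18}$\\
inner $E_7$ & ${}^2\!E_6[1]$ & $E_7$ & 12 & $1:11^3,9^3,7^5,5^4,3^6$ &
$12\Phi_2^7\Phi_3^2\Phi_4^2\Phi_6^3$\\
 & ${}^2\!E_6[\xi_3]$ & $A_5A_2$ & 6 & $1:11,9,7,5^2,3^2;\quad \xi_3:11,9,7^2,5,3^2$ &
$6\Phi_2\Phi_3^2\Phi_6^3\Phi_{12}\Phi_{18}$
\end{tabular}
\medskip
\caption{The unipotent class is $G_2(a_1)$, $E_6(a_3)$, $F_4(a_3)$ or $E_7(a_5)$ when $\mc G_s$ is
simple, and regular in $\mc G_s$ otherwise.}\label{tab:exceptional}
\end{table}

The two values for each group are not proportional. This completes the proof of Proposition
\ref{prop:match}.

\section{Proof of the theorem for adjoint groups}\label{sec:adjoint}

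We prove Theorem \ref{thm:adjoint}. It suffices to take one $\omega$ in each $E$-orbit, to construct
an $A^*\rtimes E_\omega$-equivariant bijection $\mc X_\omega\to\mc Y_\omega$, and to transport it to
the rest of the orbit.

\medskip
\textbf{Absolutely simple groups.}
The extension $\tilde\sigma$ exists by Lemma \ref{lem:ext}. The extension $\tilde\rho$ exists
whenever $C$ is cyclic. By Lemma \ref{lem:stab}, the only other case is the split group of type
$D_l$, for which we construct $\tilde\rho$ in case (i) below.

The extensions of $\sigma$ are permuted simply transitively by $A^*/B^\perp$, and $B$ fixes them,
because it acts through inner automorphisms of $N_\J$. So the $A\times A^*$-orbits in $\mc X_\omega$
correspond to the $A$-orbits of types, and the stabilizers are the groups $B\times B^\perp$. In the
same way, the orbits in $\mc Y_\omega$ correspond to the $A^*$-orbits of cuspidal parameters, with
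stabilizers $C^\perp\times C$. Proposition \ref{prop:match} matches the orbits and identifies the
stabilizers. Hence any choice of base points $x$ and $y$ in two matched orbits gives an
$A\times A^*$-equivariant bijection between them.

If $\theta\neq1$, then $\Gamma=\langle\theta\rangle$ and $E_\omega=A\langle\omega\theta\rangle$. By
Lemma \ref{lem:frob}, every choice of base points works.

If $\theta=1$, then $E_\omega=A\rtimes\Gamma_\omega$, and we need base points fixed by the
stabilizer $\Gamma_\omega$ of $\omega$. This group is trivial if $\omega$ has order greater than
two, and also in the spinorial cases with $l\geq5$. For $D_4$, Table \ref{tab:classical} allows only
$\omega=1$. Three cases remain. In each of them, every $A$-orbit contains a $\Gamma_\omega$-stable
$\J$: if $\omega=1$ and $\J$ omits an end node, we move that node to the affine node, and all other
$\J$ that occur are stable already. So Lemma \ref{lem:ext} provides $x$, and it remains to find $y$.

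(i) \emph{Ordinary type $D_l$.} Let $\mc D$ be the group of elements of $O(V)$ that commute with
$\phi$ and permute $V'$ and $V''$. It contains the image of $\mc A_\lambda^+$. If $m\neq n$, it is
the abelian group of sign changes of the summands. If $m=n$, it is $\{\pm1\}^{b'}\wr S_2$, and $\rho$
is the tensor product of two equal characters. In both cases $\rho$ extends to a character of
$\mc D$, and we let $\tilde\rho$ be its pullback to $\mc A_\lambda^+$.

Let $g_0\in\mc D$ change the sign of one summand of $V'$. It has determinant $-1$, so it acts on
$\mc Y$ as the standard diagram automorphism. We may take $s$ in $\Spin(V'')$, and then $g_0$ fixes
$s$, $\phi$ and $\tilde\rho$. For $l\geq5$ this provides $y$.

(ii) \emph{Split $D_4$.} The set $\mc Y_1$ is a torsor under $A=(\mathbb Z/2\mathbb Z)^2$. A triality
automorphism fixes one of its four points. It fixes only one, because it fixes no nontrivial element
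of $A$. That point is therefore fixed by $\Gamma=S_3$.

(iii) \emph{Split $E_6$.} The element $s$ attached to the branch node is fixed by $\Gamma$. The
central character of $\rho$ is determined by its value at $s$, so by (P) the group $\Gamma$ fixes the
class of $(\lambda,\rho)$. As $\Gamma$ has order two, it fixes one of the three extensions
$\tilde\rho$.

\medskip
\textbf{$K$-simple groups.}
Now $\mb G_\ad$ is the Weil restriction of an absolutely simple group $\mb G_1$ along an unramified
extension of degree $r$. Write $\mc G=\mc G_1\times\dots\times\mc G_r$ with
$\theta(\mc G_i)=\mc G_{i+1}$. After acting by $\Omega$ we may assume that $\omega\in\Omega_1$.
Projection to the first factor identifies $G_\ad^\omega$, $A$ and $\mc X_\omega$ with their
counterparts for $\mb G_1$.

By Shapiro's lemma, the classes of parameters $(s,\phi)$ correspond to the classes of the first
components $\lambda_1$ of $(s^r,\phi)$, with the same centralizers and the same action of $A^*$. The
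projection $\mc A_\lambda^+\to\mc A^+_{\lambda_1}$ is onto. Its kernel is
$Z_2\times\dots\times Z_r$, on which $\omega$ is trivial. So $\mc Y_\omega$ is also identified with
its counterpart for $\mb G_1$. Both $R(\sigma)$ and $R(\lambda)$ arise from those for $\mb G_1$ by
the substitution $q\mapsto q^r$. For $R(\lambda)$ this holds because each eigenvalue $\zeta$ is
replaced by its $r$-th roots.

It remains to check equivariance. By Lemma \ref{lem:frob} we only need to consider the elements
$a\tau\in E_\omega$ that stabilize the first component of $\I$, since together with $\omega\theta$
they generate $E_\omega$. For these we have $a\theta(a)^{-1}\in\Omega_1$, so
$a=\prod_{i=0}^{r-1}\theta^i(a_1)$. On the other hand,
\[
g\,s^{-r}g^{-1}s^r=\prod\nolimits_{i=0}^{r-1}\theta^{-i}(c(g))\qquad\text{for }g\in\mc A_\lambda^+ .
\]
Hence $a\circ c$ is the pullback of the character $a_1\circ c_1$ of $\mc A^+_{\lambda_1}$. Thus
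$a\tau$ acts on $\mc Y_\omega$, as it does on $\mc X_\omega$, through its first component. So the
theorem for $\mb G_1$ implies the theorem for $\mb G_\ad$.

\medskip
\textbf{Products.}
Fix a bijection for one $K$-simple adjoint group in each isomorphism class. By
$\Gamma$-equivariance it passes canonically to all isomorphic groups. In general $\mc X$ and $\mc Y$
are products over the $K$-simple factors, and we take the product of these bijections. It commutes
with permutations of isomorphic factors, and \eqref{eq:F} is multiplicative. \qed

\section{Proof of the main theorem}\label{sec:reductive}

Let $\mb G$ be reductive. Take $x=(\J,\tilde\sigma)\in\mc X_\omega$,
$y=(\lambda,\tilde\rho)\in\mc Y_\omega$, and $\chi\in A^*_{\mb G}$ represented by $z\in Z(G^\vee)$.
We define
\[
\Pi(\chi,x)=\chi\otimes\ind_{N_\J^{\mb G}}^{G^\omega}\tilde\sigma,\qquad
\Lambda(\chi,y)=\Big(z\iota\lambda,\
\ind_{\mc A_\lambda^{\mb G}\cap\mc A^+_{\lambda,\rho}}^{\mc A_\lambda^{\mb G}}\tilde\rho\Big).
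\]
Let $(a,\beta)\in A_{\mb G}\times A^*$ act on $A^*_{\mb G}\times\mc X_\omega$ by
$(\chi,x)\mapsto(\chi f^*(\beta)^{-1},\,f(a)\beta x)$, and on $A^*_{\mb G}\times\mc Y_\omega$ by the
same formula.

\begin{lemma}\label{lem:quot}
The maps $\Pi$ and $\Lambda$ induce bijections
\begin{align*}
(A^*_{\mb G}\times\mc X_\omega)/(A_{\mb G}\times A^*)&\longrightarrow\Irr(G^\omega)_\cu,\\
(A^*_{\mb G}\times\mc Y_\omega)/(A_{\mb G}\times A^*)&\longrightarrow
\Phi_{\mr{nr}}(G^\omega)_{\mr{cusp}}.
\end{align*}
\end{lemma}
\begin{proof}
Both maps are constant on orbits. For $\Lambda$, note that $f(a)\circ c$ is trivial on
$\mc A_\lambda^{\mb G}$.

The irreducible representations of $N_\J^{\mb G}$ that contain $\sigma$ are the twists of
$\tilde\sigma$ by characters of $f^{-1}(B)$, and these characters extend to $A_{\mb G}$. So $\Pi$ is
onto by (R2).

Suppose that $\Pi(\chi,x)=\Pi(\chi',x')$. By (R2), after acting by $A_{\mb G}$ we have $\J=\J'$ and
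$\chi\tilde\sigma\cong\chi'\tilde\sigma'$ on $N_\J^{\mb G}$. Then $\sigma=\sigma'$, and after acting
by $A^*$ we have $x=x'$. Now $\chi/\chi'$ is trivial on $f^{-1}(B)$, so it equals $f^*(\beta)$ for
some $\beta\in B^\perp$. This $\beta$ fixes $x$, so the two pairs lie in one orbit.

By Clifford theory, the irreducible representations of $\mc A_\lambda^{\mb G}$ that contain $\rho$
are those induced from extensions of $\rho$ to $\mc A_\lambda^{\mb G}\cap\mc A^+_{\lambda,\rho}$. By
Theorem \ref{thm:adjoint}(a) and because $C$ is abelian, each such extension is the restriction of
some $\tilde\rho$. So $\Lambda$ is well defined and onto.

Suppose that $\Lambda(\chi,y)=\Lambda(\chi',y')$. As $G^\vee=Z(G^\vee)\iota(\mc G)$, we can choose
representatives for which the two enhanced parameters are equal. Then $s'\in Zs$, and after acting
by $A^*$ we have $\lambda=\lambda'$ and $\chi=\chi'$. The representations $\rho$ and $\rho'$ are
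conjugate under some $g\in\mc A_\lambda^{\mb G}$. By \eqref{eq:conj}, replacing $\tilde\rho'$ by its
$g$-conjugate amounts to acting by $\bar c(g)\in\ker f^*$. So we may assume that $\rho=\rho'$.

Then $\tilde\rho'=\tilde\rho\otimes(\nu\circ\bar c)$ for a character $\nu$ of $C$ that is trivial on
$C\cap\ker f^*$. Extend $\nu$ to a character of $A^*$ that is trivial on $\ker f^*$. This extension
lies in $(\ker f^*)^\perp=f(A_{\mb G})$, and it carries $y$ to $y'$.
\end{proof}

We define the correspondence by
\[
\Pi(\chi,x)\longmapsto\Lambda(\chi,y),\qquad
\text{where $x\mapsto y$ under Theorem \ref{thm:adjoint}(b).}
\]
By Lemma \ref{lem:quot} it is a bijection, and it is compatible with direct products.

\begin{lemma}\label{lem:funct}
Let $\eta:\mb G'^\omega\to\mb G^\omega$ be a $K$-homomorphism that induces the identity on adjoint
groups. Let $\pi\in\Irr(G^\omega)_\cu$ and let $\pi'$ be an irreducible constituent of
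$\pi\circ\eta$. Then $\lambda_{\pi'}=\eta^\vee\lambda_\pi$, and the restriction of $\rho_{\pi'}$
contains $\rho_\pi$.

If $A_{\mb G}$ and $A_{\mb G'}$ have the same image in $A$, then $\pi\circ\eta$ is irreducible, the
two component groups coincide, and $\rho_{\pi'}=\rho_\pi$.
\end{lemma}
\begin{proof}
Write $\pi=\Pi(\chi,x)$. The group $G'^\omega$ is transitive on the alcoves of the building. So the
double cosets in $\eta(G'^\omega)\backslash G^\omega/N_\J^{\mb G}$ have representatives that
normalize the Iwahori subgroup. By Mackey's formula, $\pi\circ\eta$ is a direct sum of
representations $\Pi(\chi\circ\eta,f(a)x)$ with $a\in A_{\mb G}$. There is only one double coset if
the images in $A$ agree.

Replacing $x$ by $f(a)x$ does not change $\pi$, so we may assume that $\pi'=\Pi(\chi\circ\eta,x)$.
The claims now follow from the definition of $\Lambda$, since
$\mc A_\lambda^{\mb G}\subset\mc A_\lambda^{\mb G'}$ and
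$\mc A_\lambda^{\mb G}=\bar c^{-1}(f(A_{\mb G})^\perp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (2) is built into $\Pi$ and $\Lambda$. Part (3) holds because $\Pi$ and $\Lambda$ commute with
transport of structure and $x\mapsto y$ is $\Gamma$-equivariant. Part (4) is Lemma \ref{lem:funct}
for $\mb G_1\times\mb G_2\to\mb G$.

For (5) and (6), consider the maps $\mb G\to\bar{\mb G}\leftarrow\mb H$. The first is onto on
$K$-points by Hilbert 90, so $A_{\mb G}\to A_{\bar{\mb G}}$ is onto. Since $\bar{\mb G}/\mb H$ is
anisotropic, we have $A_{\mb H}=A_{\bar{\mb G}}$. So the last part of Lemma \ref{lem:funct} applies
to both maps. If $\pi$ comes from a representation $\bar\pi$ of $\bar G^\omega$, this gives (5).

Now let $\rho$ run through the cuspidal enhancements of $\lambda_{\bar\pi}$. The representation with
parameter $(\lambda_{\bar\pi},\rho)$ pulls back to those with parameters $(\lambda_\pi,\rho)$ and
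$(\lambda_{\pi_{\mb H}},\rho)$. These run exactly once through the two sets in (6), which proves (6).

For (1), let $\mb G$ be semisimple, so that $A_{\mb G}\subset A$. We have
$Z_{G^\vee}(\lambda_\pi)/Z(G^\vee)^\theta\cong\mc A_\lambda^{\mb G}/Z$ and
$|Z(G^\vee)^\theta|=|A_{\mb G}|$. Therefore
\[
|Z_{G^\vee}(\lambda_\pi)|=|\mc A_\lambda^{\mb G}|\,|A_{\mb G}|\,/\,|Z|,\qquad\text{and likewise}\qquad
|S_\lambda|=|\mc A_\lambda|\,|A|\,/\,|Z| .
\]
In particular the constant in (1) depends only on $\rho_\pi$. By the definition of $\Lambda$ and the
equality $C=B^\perp$,
\[
\frac{|\mc A_\lambda^{\mb G}|}{\dim\rho_\pi}
=\frac{|\mc A_\lambda|\;|C\cap A_{\mb G}^\perp|}{\dim\rho}
=\frac{|\mc A_\lambda|\;[A:BA_{\mb G}]}{\dim\rho}.
\]
Combining these formulas with \eqref{eq:F}, we get
\[
\frac{|Z_{G^\vee}(\lambda_\pi)|}{\dim\rho_\pi}\,R(\lambda)
=\frac{|B\cap A_{\mb G}|}{|B|}\,\frac{|S_\lambda|}{\dim\rho}\,R(\lambda)
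=|B\cap A_{\mb G}|\,R(\sigma).
\]
By \eqref{eq:fdeg} and \eqref{eq:gamma}, this is (1).

Finally, let $\pi\mapsto(\lambda'_\pi,\rho'_\pi)$ be another system of bijections as in the theorem.
Two unramified parameters differ by a weakly unramified twist exactly when their images in
$(\mc G/Z)\rtimes\mb W_K$ are conjugate. For a semisimple $K$-simple group, the images of
$\lambda_\pi$ and $\lambda'_\pi$ are conjugate by (1) and Theorem \ref{thm:adjoint}(c). By (4) the
same holds for all semisimple groups.

For general $\mb G$, part (2) allows us to assume that $\pi=\Pi(1,x)$, which is trivial on
$Z(\mb G)_s(K)$. By (5) both parameters then come from $\bar{\mb G}$. By the semisimple case, applied
to $\pi_{\mb H}$, their images in $(\mc G/Z)\rtimes\mb W_K$ are conjugate. So they differ by an
element of $A^*_{\bar{\mb G}}$.
\end{proof}

Lemma \ref{lem:quot} also counts representations. The stabilizer of $\Pi(\chi,x)$ in $A^*_{\mb G}$
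is the annihilator of $f^{-1}(B)$, and each $A$-orbit of types gives $[A:Bf(A_{\mb G})]$ orbits of
$A^*_{\mb G}$. For semisimple groups these are the stabilizer and the number $g'$ in
\cite[Theorem 2.2]{FOS}.

\section{The Hiraga--Ichino--Ikeda conjecture}\label{sec:HII}

Since part (1) of Theorem \ref{thm:main} gives the exact constant, we also recover
\cite[Theorem 3]{FOS}. Below, $\Ad$ is the representation on the Lie algebra of $\bar G^\vee$.

\begin{cor}
Let $\pi\in\Irr(G^\omega)_\cu$ be unitary. Then
\[
\fdeg(\pi)=\frac{\dim\rho_\pi}{|Z_{\bar G^\vee}(\lambda_\pi)|}\;|\gamma(0,\Ad\circ\lambda_\pi,\psi)| .
\]
\end{cor}
\begin{proof}
Write $\pi=\Pi(\chi,x)$. Then $\chi$ is unitary and neither side depends on it. So we may take
$\chi=1$ and $\mb G=\bar{\mb G}$. The formula holds for $\pi_{\mb H}$ by Theorem \ref{thm:main}(1).

Let $T=Z(G^\vee)^\circ$, and take determinants on its Lie algebra, where $\theta$ has no eigenvalue
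$1$. Passing from $\mb H$ to $\mb G$ changes neither $A_{\mb G}$ nor $\rho_\pi$. It multiplies the
volume of $P^{\mb G}_\J$ by $\det(1-q^{-1}\theta)$ and the $\gamma$-factor by
$\det(1-\theta)/\det(1-q^{-1}\theta)$. Since $T_\theta=1$, it multiplies the order of the centralizer
by $|T^\theta|=\det(1-\theta)$. So both sides change by the same factor.
\end{proof}

\end{document}
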